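\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prp}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{The Computational Threshold for Variable Selection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a linear model with an $s$-sparse coefficient vector, exponential weights and $\ell_0$-penalization select the right variables under little more than identifiability. We show that this guarantee cannot be had in polynomial time, and we locate the design condition at which the problem becomes tractable. Let $\nu_m$ be the smallest singular value among the $m$-column submatrices of the normalized design, and fix $t\ge2$. If $\nu_{ts}^2\ge(1+\eps)/t$ and $s$ is large, a few Lasso programs recover the support at signal strength of order $\sigma\sqrt{\log(p)/n}$. If one assumes only $\nu_{ts}^2\ge(1-\eps)/t$, then under the randomized Exponential Time Hypothesis no polynomial-time algorithm finds even a small fraction of the support. This holds without noise, with $n\asymp s\log p$, and for $s$ constant as well as polynomial in $p$. In particular, the exponential weights posterior cannot be sampled in polynomial time, even on designs where it concentrates on the true model.

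\medskip\noindent
{\bf Keywords:} Variable selection, sparse linear model, sparse eigenvalues, exponential weights, Lasso, computational lower bound.
\end{abstract}

\section{Introduction}

We work in the linear model
\begin{equation}\label{model}
y=X\beta_\star+z,
\end{equation}
where $X$ is an $n\times p$ design matrix, $z\sim N(0,\sigma^2I_n)$, and the support $J_\star$ of $\beta_\star$ has size $s$. Throughout, the columns satisfy $\|X_j\|_2^2\le n$. The conditioning of the design is measured by the sparse eigenvalues
\[
\nu_m^2=\min\left\{\tfrac1n\|Xv\|_2^2\ :\ \|v\|_2=1,\ v\text{ has at most $m$ nonzero entries}\right\}.
\]
Two questions can be asked about recovering $J_\star$ when the nonzero coefficients are large.
\begin{itemize}\setlength{\itemsep}{0in}
\item {\em Statistical:} how large must the $\nu_m$ be for some method to succeed?
\item {\em Computational:} how large must they be for a polynomial-time method to succeed?
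\end{itemize}

The first question is settled. Identifiability means $\nu_{2s}>0$. Arias-Castro and Lounici \cite{AL} proved that exponential weights, and $\ell_0$-penalized least squares, recover $J_\star$ whenever $\nu_{(2+\eps)s}>0$ and the nonzero coefficients exceed a multiple of $\sigma\sqrt{\log(p)/n}/\nu_{(2+\eps)s}$. They contrasted this with the conditions needed by the Lasso and {\sc mc+}, and they left open whether their estimators can be computed, or approximated, in polynomial time.

The known efficient methods ask for much more. The Lasso and the Dantzig selector are analyzed under restricted isometry or restricted eigenvalue conditions \cite{CT,BRT,MY,CZ}. Concave penalties \cite{CHZ,TZ} require sparse eigenvalues of an order that grows with the condition number. Efficient posterior samplers rely on comparable conditions or on a Gaussian design \cite{YWJ,KSTZ}. In the other direction, sparse regression is hard in the worst case \cite{Nat,FKT}, and several finer lower bounds are available \cite{ZWJ,GVV,KKMR,BDT,LMW}. To our knowledge, none of these says where the boundary lies, or shows from a standard worst-case assumption that a strong signal can be hidden in a design whose $\nu_{2s}$ is an absolute constant.

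We answer the second question. For orders $m\ge2s$ proportional to $s$, the boundary is
\begin{equation}\label{boundary}
m\,\nu_m^2=s .
\end{equation}
Above it, a reweighted Lasso has the selection guarantee of exponential weights, up to a constant in the signal strength. Below it, assuming the randomized Exponential Time Hypothesis, no polynomial-time algorithm does appreciably better than guessing, however strong the signal. For instance, $\nu_{2s}^2\ge0.51$ suffices for efficient selection and $\nu_{2s}^2\ge0.49$ does not. The positive half follows from known arguments. The contribution is the negative half, which also answers the question of \cite{AL}.

Section~\ref{sec:main} states the results and describes the hard designs. Section~\ref{sec:comp} compares them with earlier work, and Section~\ref{sec:disc} discusses their limits. All proofs are in Section~\ref{sec:proofs}.

\section{Main results}\label{sec:main}

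We write $\one_J$ for the indicator vector of a set $J$, $\one$ for the all-ones vector, and $v_J$ for the vector that agrees with $v$ on $J$ and vanishes elsewhere. A vector is $m$-sparse if it has at most $m$ nonzero entries. We abbreviate $\|\cdot\|_2$ to $\|\cdot\|$.

\subsection{Below the threshold}

Our complexity assumption is the randomized form of the Exponential Time Hypothesis \cite{IP}.

\begin{description}
\item[Hypothesis rETH:] For some $\delta>0$, no randomized algorithm decides 3-SAT on $N$ variables in time $O(2^{\delta N})$ with error probability at most $1/3$.
\end{description}

Fix an integer $t\ge2$ and $\eps\in(0,1)$, and consider the following condition on the design.

\begin{description}
\item[Condition $\mathbf L(s,t,\eps)$:] $\nu_m^2\ge(1-\eps)s/m$ for every integer $m$ with $2s\le m\le ts$.
\end{description}

A {\em test instance} is a noiseless pair $(X,y)$ with $y=X\one_{J_\star}$ and $|J_\star|=s$, where $X$ satisfies $\mathbf L(s,t,\eps)$ and has rational entries of $O(\log p)$ bits. A {\em selector} is a randomized algorithm that receives $X,y,s$ and returns a set $\widehat J$. It {\em succeeds weakly} on an instance if, with probability at least $\eps$,
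\[
|\widehat J|\le s/\eps\qquad\text{and}\qquad|\widehat J\cap J_\star|\ge\eps s .
\]

\begin{thm}\label{thm:lower}
Assume rETH. Fix an integer $t\ge2$ and $\eps\in(0,1)$. There is a constant $C=C(t,\eps)$ such that the following hold for test instances with $n=Cs\lceil\log p\rceil$.
\begin{enumerate}
\item For every fixed and sufficiently large $s$, no selector running in time $O(p^{s^{1/6}})$ succeeds weakly on all test instances of sparsity $s$.
\item For every rational $\alpha\in(0,1)$, no polynomial-time selector succeeds weakly on all test instances with $p^\alpha\le s\le2p^\alpha$.
\end{enumerate}
\end{thm}

A noiseless lower bound applies at every noise level, because noise can be added to $y$. The proof works unchanged for any larger $n$ that is polynomial in $p$. Rescaling the columns to have $\|X_j\|^2=n$ exactly preserves the support and can only increase each $\nu_m$, so the form of the normalization plays no role.

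The hard designs also have bounded {\em upper} sparse eigenvalues. To rule out time $O(p^A)$ in part 2, we use designs whose largest sparse eigenvalue of order $ts$ is bounded by a constant that does not depend on $s$, $n$ or $p$; see \eqref{upper}.

\subsection{Above the threshold}

We use the multi-stage convex relaxation of T.~Zhang \cite{TZ}. Given $\mu,\theta>0$, start from $J_0=\emptyset$ and iterate
\begin{equation}\label{alg}
\widehat\beta^{(i)}\in\arg\min_\beta\ \frac1{2n}\|y-X\beta\|^2+\mu\sum_{j\notin J_i}|\beta_j|,
\qquad J_{i+1}=\{j:|\widehat\beta^{(i)}_j|>\theta\}.
\end{equation}

\begin{thm}\label{thm:upper}
Let $\eps\in(0,1]$, and suppose that $(m-1)\nu_m^2\ge(1+\eps)s$ for some $m$ with $2s\le m\le ts$. Let $c>0$ and let $\mu_0>0$ satisfy $\mu_0\ge\sigma\sqrt{2(c+1)\log(p)/n}$. Take $\mu=(1+4/\eps)\mu_0$ and $\theta=6t\mu/\eps$. If
\[
\min_{j\in J_\star}|\beta_{\star,j}|\ge61\,t\,\eps^{-2}\mu_0,
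\]
then with probability at least $1-p^{-c}$ we have $J_i=J_\star$ for all $i>\log_4s$.
\end{thm}

When $s\ge1/\eps$, the design condition follows from $m\nu_m^2\ge(1+2\eps)s$. The two theorems therefore meet at \eqref{boundary}. Exceeding the boundary at one order $m\in[2s,ts]$ is enough for an efficient method. Coming arbitrarily close to it at all these orders at once is not.

\subsection{Exponential weights and estimation}

Let $P_J^\perp$ be the projection onto the orthogonal complement of the columns indexed by $J$. The exponential weights posterior of \cite{AL} is
\[
\Pi(J)\ \propto\ \binom p{|J|}^{-1}\exp\Big(-\lambda|J|-\frac{\|P_J^\perp y\|^2}{2\sigma^2}\Big).
\]
We use the following case of Theorem~2 there. Suppose $p\ge n$, $\|X_j\|^2=n$ for all $j$, $\lambda=56\log p$, $\nu_{3s}>0$ and $\min_{j\in J_\star}|\beta_{\star,j}|\ge3\sigma\sqrt{\lambda/n}/\nu_{3s}$. Then $\Pi(J_\star)\ge1-4/p$ with probability at least $1-2/p$.

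\begin{cor}\label{cor}
Assume rETH.
\begin{enumerate}
\item No polynomial-time algorithm computes the mode of $\Pi$, or samples from $\Pi$ within total variation distance $1/2$. This holds with $\sigma=1$ and $\lambda=56\log p$, for data drawn from \eqref{model} with $\beta_\star=\one_{J_\star}$ and $\nu_{3s}^2\ge0.3$.
\item For any fixed $t$ and $\eps$, no polynomial-time estimator satisfies $\|\widehat\beta-\beta_\star\|^2\le(1-\eps)\|\beta_\star\|^2$ with probability at least $\eps$ on every test instance.
\end{enumerate}
\end{cor}

So the risk of efficient estimators in the noiseless model jumps, at \eqref{boundary}, from zero to essentially that of $\widehat\beta=0$.

\subsection{The hard designs}

Suppose that, on sparse vectors, the Gram matrix $X^\top X/n$ behaves like
\[
I-\tfrac1s\one_{J_\star}\one_{J_\star}^\top+a^2\one\one^\top,\qquad 1/s\ll a^2\ll1 .
\]
The second term is a linear dependency among the true variables. The third is a factor common to all variables, and the response is a multiple of that factor. The worst $m$-sparse direction is $\one_{J_\star}-\frac s{m-s}\one_T$, with $T$ a set of $m-s$ other variables, and its Rayleigh quotient is $s/m$.

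To realize this picture we need a matrix that has one hidden sparse dependency, which encodes the solution of a hard problem, and that shrinks no sparse vector orthogonal to it. We also need to know the response without knowing the dependency, which is why the dependency must be exact. The next result provides such a matrix.

\begin{prp}\label{prp}
Fix integers $\ell\ge2$ and $k\ge4\ell$, and put $\eta_0=40\,\ell k^{-1/4}$. There is a randomized procedure with the following properties, for $N$ large. Its input is a 3-SAT formula on $N$ variables, each occurring in at most three clauses. It runs in time $2^{O(N\log(k)/\ell)}$, with an absolute constant in the exponent. It either aborts or returns a matrix $B$ with entries in $\{0,\pm1\}$ and $p_0\ge2^{N/\ell}$ columns. Each column has $k-1$ nonzero entries, and the supports of two distinct columns share at most $\ell-1$ rows. If the formula is satisfiable, then with probability at least $N^{-O(\ell)}$ the procedure returns a matrix having a set $S$ of $k$ columns such that:
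\begin{enumerate}
\item[(a)] $B\one_S=0$;
\item[(b)] for every $v\in\R^{p_0}$,
\[
\frac{\|Bv\|^2}{k-1}\ \ge\ (1-\eta_0)\|v\|^2-\frac{(\one_S^\top v)^2}k-\frac{4\eta_0}k\|v\|_1^2 ;
\]
\item[(c)] a satisfying assignment can be computed in polynomial time from the names of any $\ell$ columns in $S$.
\end{enumerate}
\end{prp}

The columns of $B$ are local views of a polynomial that encodes an assignment, and the rows compare pairs of views. The proof of (b) shows that any $k$ incorrect views have almost disjoint supports.

\section{Comparison with the Lasso and with earlier lower bounds}\label{sec:comp}

\subsection{Lasso}

Cai and Zhang \cite{CZ} found the sharp restricted isometry condition for $\ell_1$-minimization. Sharpness there means that this one method fails beyond the condition, whereas Theorem~\ref{thm:lower} concerns every algorithm. Theorem~\ref{thm:upper} combines the analysis in \cite{TZ} with Maurey's sampling argument, in the form used by Oliveira \cite{Oli} to pass from sparse vectors to general ones. We include it to show that the constant in Theorem~\ref{thm:lower} is exact.

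\subsection{Lower bounds}

Natarajan \cite{Nat} and Foster, Karloff and Thaler \cite{FKT} prove worst-case hardness with no control of sparse eigenvalues. Zhang, Wainwright and Jordan \cite{ZWJ} show that the restricted eigenvalue factor in the Lasso prediction bound is needed by efficient estimators with sparse output, and Gao and Aragam \cite{GA} carry this over to support recovery. Their designs satisfy a restricted eigenvalue condition, so the Lasso does recover strong signals there.

Gupte, Vafa and Vaikuntanathan \cite{GVV} derive hardness for ill-conditioned designs from lattice problems. Kelner et al.\ \cite{KKMR} and Buhai, Ding and Tiegel \cite{BDT} give average-case evidence, from sparse PCA with a negative spike, for a quadratic gap in the sample size. The idea of hiding a negative spike in the design comes from these two papers. Decoy columns that correlate with the response appear in \cite{FKT}, as a counterexample to greedy methods.

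Closest in spirit is the work of Lin, Mirrokni and Woodruff \cite{LMW}. Under a form of the Small-Set Expansion Hypothesis, they prove the conjecture of Axiotis and Sviridenko \cite{AS} that approximate sparse least squares must inflate the support by nearly the restricted condition number. Their result concerns an optimization problem with a nonzero residual and determines an exponent. Ours concerns recovery in a correctly specified model and determines the constant.

Bhattiprolu et al.\ \cite{BGLR} show that the sparsest vector in a real subspace is NP-hard to approximate, and they single out analytic versions of this problem as open. Kudria and Luo \cite{KL} recently proved that decoding lattices within the unique decoding radius is NP-hard. These results do not bound the singular values of submatrices, which is what \eqref{boundary} requires.

Our construction borrows several tools: isolation \cite{VV}, arithmetization \cite{BFL}, the vector-valued encodings used in parameterized inapproximability \cite{Lin,GLRSW}, and the observation of Raz and Safra \cite{RS} that agreement between planes is nearly transitive. What we add is a way to turn them into a singular value bound with constant $1-o(1)$, in the presence of an exact dependency.

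\section{Discussion}\label{sec:disc}

Exponential weights need only identifiability, while the Lasso needs more. Our results show that this difference is the price of polynomial time, and that in terms of lower sparse eigenvalues of order proportional to $s$ the Lasso pays no more than it must.

Several questions remain. We assume rETH, and we do not know whether the same threshold follows from $\mathrm{NP}\not\subseteq\mathrm{BPP}$. Our bound on the upper sparse eigenvalue grows with the running-time exponent being excluded, so we do not determine the threshold in terms of the two-sided restricted isometry constant. We did not optimize the exponent $s^{1/6}$. Finally, the lower bound is over worst-case designs and concerns selection and estimation. It says nothing about prediction by estimators that need not be sparse.

\section{Proofs}\label{sec:proofs}

The following form of Maurey's argument is used twice. Lemmas~\ref{lem:maurey} and~\ref{lem:points} are proved in Section~\ref{sec:aux}.

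\begin{lem}\label{lem:maurey}
Let $\Omega$ be a symmetric matrix whose diagonal entries are at most $d$. Suppose $v^\top\Omega v\ge0$ for all $m$-sparse $v$, where $m\ge2$. Then for every vector $h$ and every index set $K$ with $|K|<m$,
\[
h^\top\Omega h\ \ge\ -\frac{d\,m}{(m-|K|)(m-1)}\,\|h_{K^c}\|_1^2 .
\]
\end{lem}

\subsection{Proof of Theorem~\ref{thm:lower}}

By the sparsification lemma \cite{IPZ} and the standard replacement of a repeated variable by a cycle of implications \cite{Tov}, rETH continues to hold, with a smaller $\delta$, for formulas in which each variable occurs in at most three clauses. We show that a fast selector would solve such formulas in time $O(2^{\delta N})$.

We may assume that $\eps$ is rational. Put $\eta=\eps/(20t)$ and $\ell=\lceil k^{1/5}\rceil$. The constant $k$ is taken large enough that
\[
k\ge4\ell,\qquad 5t\eta_0\le\eta,\qquad k\ge\eta^{-2},\qquad \eps k/2\ge\ell .
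\]
Run the procedure of Proposition~\ref{prp} on a satisfiable formula, and suppose that (a)--(c) hold.

\medskip\noindent{\bf The Gram matrix.}
Let $R\ge1$ be an integer, chosen below. The variables are the pairs $(j,r)\in[p_0]\times[R]$, so that $p=p_0R$. Put $J_\star=S\times[R]$, $s=kR$ and $a^2=1/(\eta s)\le\eta$. For $v\in\R^p$, let $\bar v_j=R^{-1/2}\sum_rv_{j,r}$ and
\begin{equation}\label{form}
\mathcal Q(v)=\sum_{j,r}\big(v_{j,r}-R^{-1/2}\bar v_j\big)^2+\frac{\|B\bar v\|^2}{k-1}+a^2(\one^\top v)^2 .
\end{equation}
The first sum equals $\|v\|^2-\|\bar v\|^2$. Hence the matrix of $\mathcal Q$ has all diagonal entries equal to $1+a^2$.

Let $v$ be $m$-sparse with $2s\le m\le ts$. Then $\|\bar v\|\le\|v\|$ and $\|\bar v\|_1^2\le(m/R)\|v\|^2\le tk\|v\|^2$. With $u=\one_{J_\star}/\sqrt s$, property (b) gives
\begin{equation}\label{q1}
\mathcal Q(v)\ge(1-5t\eta_0)\|v\|^2-(u^\top v)^2+a^2(\one^\top v)^2 .
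\end{equation}
Choose a set $U$ of size $m$ that contains the support of $v$, and let $e=\one_U/\sqrt m$. Write $v=\gamma e+v'$ with $v'\perp e$. If $i=|U\cap J_\star|$, the component of $u_U$ orthogonal to $e$ has squared norm $(i/s)(1-i/m)$. This is at most $1-s/m$, because $i\le s\le m/2$. Since also $|u^\top e|\le1$,
\[
(u^\top v)^2\le(1+\eta)(1-s/m)\|v'\|^2+(1+1/\eta)\gamma^2 .
\]
On the other hand, $a^2(\one^\top v)^2=a^2m\gamma^2\ge2\gamma^2/\eta$, which absorbs the last term. Therefore \eqref{q1} yields
\begin{equation}\label{q2}
\mathcal Q(v)\ge\Big(\frac sm-2\eta\Big)\|v\|^2\ge\Big(1-\frac\eps{10}\Big)\frac sm\|v\|^2 .
\end{equation}
The off-diagonal entries of $B^\top B/(k-1)$ are at most $\ell/k$ in absolute value, so we also have
\begin{equation}\label{upper}
\mathcal Q(v)\le\|v\|^2+\frac\ell k\|\bar v\|_1^2+a^2m\|v\|^2\le(1+t\ell+t/\eta)\|v\|^2 .
\end{equation}

\medskip\noindent{\bf The instance.}
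Formula \eqref{form} writes $\mathcal Q$ as a sum of squares of linear forms. These forms are rational apart from the two scalar weights $(R(k-1))^{-1/2}$ and $a$. Rounding both weights down gives a rational matrix $X_0$ with
\[
(1-\eta)\mathcal Q(v)\le\|X_0v\|^2\le\mathcal Q(v)\qquad\text{for all }v .
\]
By (a), the vector $y_0=X_0\one_{J_\star}$ vanishes except in its last entry, which is $s$ times the rounded value of $a$. Thus $y_0$ can be written down without knowing $S$.

Let $\Phi$ have $n$ rows and independent random signs as entries. On any fixed subspace of dimension at most $ts$, the map $\Phi/\sqrt n$ preserves all squared norms within a factor $1\pm\eta$, except with probability $\exp(C_\eta ts-c_\eta n)$ for constants $C_\eta,c_\eta>0$ \cite{BDDW}. Take $n=Cs\lceil\log p\rceil$ with $C=C(t,\eps)$ large. By a union bound over supports, with probability at least $1/2$ this holds for all vectors $X_0v$ with $v$ being $ts$-sparse. Put
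\[
X=(1-2\eta)\Phi X_0,\qquad y=(1-2\eta)\Phi y_0=X\one_{J_\star}.
\]
Then $\|X_j\|^2/n\le(1-2\eta)^2(1+\eta)^2\le1$. Also $\|Xv\|^2/n\ge(1-6\eta)\mathcal Q(v)$ for $ts$-sparse $v$. By \eqref{q2}, $X$ satisfies $\mathbf L(s,t,\eps)$, so $(X,y)$ is a test instance.

\medskip\noindent{\bf Decoding.}
Suppose the selector returns $\widehat J$ with $|\widehat J|\le s/\eps$ and $|\widehat J\cap J_\star|\ge\eps s$. Call $j\in[p_0]$ {\em popular} if at least $\eps R/2$ of the pairs $(j,r)$ lie in $\widehat J$. There are at most $2k/\eps^2$ popular indices. The unpopular indices of $S$ account for at most $\eps s/2$ elements of $\widehat J\cap J_\star$, so at least $\eps k/2\ge\ell$ indices of $S$ are popular. We apply (c) to every $\ell$-tuple of popular indices and check the resulting assignments against the formula. The number of tuples is a constant, and one of them gives a satisfying assignment.

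One trial thus finds a satisfying assignment with probability at least $N^{-O(\ell)}$. We make $N^{O(\ell)}$ trials, stopping the selector at its time bound in each, and accept if a satisfying assignment is found. An unsatisfiable formula is never accepted.

\medskip\noindent{\bf Running time.}
Recall that $p_0\le2^{O(N\log(k)/\ell)}$. For part 1, take $k=s$ and $R=1$. The total time is $2^{O(Nk^{1/6}\log(k)/k^{1/5})}$, with an absolute constant in the exponent. This is $O(2^{\delta N})$ once $s$ is large.

For part 2, let the selector run in time $O(p^A)$, with $A\ge1$. Take $R=\lceil(p_0^\alpha/k)^{1/(1-\alpha)}\rceil$. For large $N$ we have $p^\alpha\le s\le2p^\alpha$ and $p\le2p_0^{1/(1-\alpha)}$. The total time is $2^{O(AN\log(k)/((1-\alpha)\ell))}$, which is $O(2^{\delta N})$ once $k$ is large. In both cases rETH is contradicted. \qed

\subsection{Proof of Proposition~\ref{prp}}

Let $\F$ be the field with $q$ elements, where $q$ is the power of two with $k^8\le q<2k^8$. Fix a subset $H\subset\F$ of size $\ell$.

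\medskip\noindent{\bf Step 1: a cube of variables with a unique solution.}
Add trivially true clauses, each involving one variable, so that every variable belongs to exactly three clauses. There are then at most $3N$ clauses. Assign to each clause an independent uniform element of $H$, called its {\em group}. Place each variable in the cell of $H^3$ given by the groups of its three clauses.

The number of variables in a cell has mean $N/\ell^3$. Its variance is at most $7N/\ell^3$, since a variable shares a clause with at most six others. The size of a group has mean and variance at most $3N/\ell$. Put
\[
M=\lceil2N/\ell^3\rceil,\qquad D=3\ell^2M .
\]
By Chebyshev's inequality, for large $N$, with probability at least $1/2$ every cell has at most $M$ variables and every group has at most $D$ clauses. Otherwise we abort.

An assignment is now an array $W:H^3\to\{0,1\}^M\subset\F^M$, with zeros in the unused slots. The {\em view} of group $h$ is
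\[
w_h=\big(W(h,h',h''),\,W(h',h,h''),\,W(h',h'',h)\big)_{h',h''\in H}\in\F^D .
\]
It contains every variable of every clause in the group. We impose three kinds of equations on $w_h$, all of degree at most 3.
\begin{itemize}\setlength{\itemsep}{0in}
\item For each entry $w$, the equation $w^2=w$ if the slot is used and $w=0$ if not.
\item For each clause in the group, the equation stating that it is satisfied.
\item A system of $r$ uniformly random affine equations over $\F_2$, with $r$ uniform in $\{2,\dots,D+1\}$.
\end{itemize}
By the lemma of Valiant and Vazirani \cite{VV}, such a random system has exactly one solution in any given nonempty subset of $\F_2^D$ with probability at least $1/(8D)$. Apply this to the groups in turn, each time to the set of views of the satisfying assignments that have survived so far. The views together determine $W$. So if the formula is satisfiable, with probability at least $(8D)^{-\ell}$ exactly one array $W:H^3\to\F^M$ satisfies all the equations. We assume this in the analysis below.

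Each group has at most $4D$ equations. After padding with zeros, we write them as $Q_h(w_h)=0$, where $Q_h:\F^D\to\F^{4D}$ is a polynomial map of degree at most 3.

\medskip\noindent{\bf Step 2: a polynomial encoding.}
Let $\mathcal P$ be the space of maps $P=(W,V_1,V_2,V_3)$ on $\F^3$ whose coordinates are polynomials of degree less than $\ell$ in each variable. Here $W$ has $M$ coordinates and each $V_r$ has $12M$. For $x\in\F$, define $w_P(x)\in\F^D$ by the formula for $w_h$ with $x$ in place of $h$, and define
\[
v_{P,r}(x)=\big(V_r(x,h',h'')\big)_{h',h''\in H}\in\F^{4D}.
\]
Let $L_h$, $h\in H$, be the Lagrange polynomials of $H$, and let $\zeta(x)=\prod_{h\in H}(x-h)$. We say that $P$ {\em passes at $x$} if
\begin{equation}\label{test}
\sum_{h\in H}L_h(x)\,Q_h(w_P(x))=\sum_{r=1}^3\zeta(x)^r\,v_{P,r}(x).
\end{equation}
Both sides have degree less than $4\ell$ in $x$.

There is a $P_\star\in\mathcal P$ that passes everywhere. To see this, let $W$ interpolate the unique array of Step 1. The left side of \eqref{test} then vanishes on $H$. Its expansion in powers of $\zeta$, with coefficients of degree less than $\ell$, therefore has the form of the right side, and these coefficients determine $V_1,V_2,V_3$ by interpolation.

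Conversely, suppose $P$ passes at $4\ell$ points. Then \eqref{test} is an identity, and at $x=h$ it reads $Q_h(w_h)=0$. So $W$ restricts to the unique array on $H^3$. Since the expansion in powers of $\zeta$ is unique,
\begin{equation}\label{unique}
\text{a map $P\in\mathcal P$ that passes at $4\ell$ points equals $P_\star$.}
\end{equation}

\medskip\noindent{\bf Step 3: the matrix.}
Draw $x_1,\dots,x_k$ independently and uniformly from $\F$, and abort if two coincide. We assume that the event of the next lemma holds, and we write $\mathcal X=\{x_1,\dots,x_k\}$.

\begin{lem}\label{lem:points}
With probability at least $1/2$, the points $x_i$ are distinct and the following holds. Let $U$ be any set of at most $k$ vectors, of a common length, of univariate polynomials of degree less than $\ell$. Then there are at most $18\ell|U|^{3/2}$ pairs $(\varphi,x)\in U\times\mathcal X$ such that $\varphi(x)=\varphi'(x)$ for some other $\varphi'\in U$.
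\end{lem}

Let $C_x\subset\F^3$ be the union of the three planes on which some coordinate equals $x$. Whether $P$ passes at $x$ depends only on its restriction to $C_x$. A {\em label at $x\in\mathcal X$} is a pair $(x,f)$, where $f$ is the restriction to $C_x$ of some $P\in\mathcal P$ that passes at $x$. The label is {\em honest} if $f$ is the restriction of $P_\star$. Let $S$ be the set of the $k$ honest labels. Two labels $(x,f)$ and $(x',f')$ with $x\ne x'$ are {\em compatible} if $f=f'$ on $C_x\cap C_{x'}$.

The columns of $B$ are the labels. Its rows are indexed by a pair $\{x,x'\}\subset\mathcal X$ together with a function on $C_x\cap C_{x'}$. For each $x'\neq x$, the column $(x,f)$ has one nonzero entry, in the row given by $\{x,x'\}$ and the restriction of $f$. That entry is $+1$ if $x$ precedes $x'$ in the list $x_1,\dots,x_k$, and $-1$ otherwise. Rows that are entirely zero are discarded.

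A label consists of three bivariate polynomial maps with $37M$ coordinates. So there are at most $kq^{111\ell^2M}=2^{O(N\log(k)/\ell)}$ candidates, and each can be checked by linear algebra and \eqref{test}. This gives the running time. If $x\in\mathcal X\setminus H$, then for any $W$ one can satisfy \eqref{test} at $x$ by the choice of $V_1$. Hence $p_0\ge q^{\ell^2M}\ge2^{N/\ell}$.

The two honest labels at $x$ and $x'$ have opposite entries in the same row, which proves (a). Any $\ell$ honest labels give $P_\star$ on $\ell$ parallel planes, hence $P_\star$ itself by interpolation. This proves (c). It remains to bound the overlap of two columns and to prove (b).

\medskip\noindent{\bf Step 4: three facts about labels.}

{\em Fact 1.} To a label $(x,f)$ associate the vector of univariate polynomials
\[
\varphi_f(T)=\big(f(x,T,h),\,f(T,x,h),\,f(T,h,x)\big)_{h\in H}.
\]
These have degree less than $\ell$ and determine $f$. If two labels $f,g$ at $x$ share a row indexed by $\{x,x'\}$, then $\varphi_f(x')=\varphi_g(x')$. In particular, two distinct labels at the same point share at most $\ell-1$ rows. Labels at different points share at most one row, and do so exactly when they are compatible.

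{\em Fact 2.} If labels at $x\neq x'$ are incompatible, then at most $\ell-1$ other points carry a label compatible with both. Indeed, $C_x\cap C_{x'}$ is a union of six axis-parallel lines. On one of them the two labels are different polynomials of degree less than $\ell$ in the free coordinate. A label at $x''$ compatible with both forces them to agree where that coordinate equals $x''$.

{\em Fact 3.} Any $4\ell$ pairwise compatible labels are honest. Indeed, let $Y$ be the set of their points. The labels define one function on $Y^3$. Every axis-parallel line of $Y^3$ lies in some $C_x$ with $x\in Y$, so the function is a polynomial of degree less than $\ell$ along it. Interpolating from an $\ell\times\ell\times\ell$ subgrid, one coordinate at a time, shows that the function is the restriction of some $P\in\mathcal P$. Each label agrees with $P$ on a $Y\times Y$ grid in each of its three planes, so it is the restriction of $P$. Thus $P$ passes at $4\ell$ points, and \eqref{unique} applies.

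\medskip\noindent{\bf Step 5: dishonest labels share few rows.}
Let $U$ be a set of at most $k$ labels, none of them honest. Call a nonzero entry of a column in $U$ {\em shared} if another column in $U$ is nonzero in the same row. We claim that
\begin{equation}\label{shared}
\text{the number of shared entries is at most }20\ell|U|^{3/2}.
\end{equation}

Let $U_x$ be the set of labels in $U$ at $x$. By Fact 1 and Lemma~\ref{lem:points}, the number of entries shared with a label at the same point is at most $\sum_x18\ell|U_x|^{3/2}\le18\ell|U|^{3/2}$.

To count the others, we build a graph on $U$. For each row that is indexed by $\{x,x'\}$ and meets both $U_x$ and $U_{x'}$, choose one label from each of these two sets that meets the row, and join the two by an edge. Let $d_j$ be the degree of $j$. If an entry is shared, but not with a label at the same point, then its label was chosen for that row. So there are at most $\sum_jd_j$ such entries.

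Adjacent labels are compatible, and a label has at most one neighbor at each point. Let $e_j$ be the number of incompatible pairs among the neighbors of $j$. By Fact 3, no $4\ell$ of these neighbors are pairwise compatible. Tur\'an's theorem says that a graph with $d$ vertices and $e$ edges has an independent set of size at least $d^2/(d+2e)$. Hence $d_j^2\le4\ell(d_j+2e_j)$. By Fact 2, an incompatible pair has at most $\ell-1$ common neighbors, so $\sum_j2e_j\le(\ell-1)|U|^2$. Since $\sum_jd_j\le|U|^2$, we obtain
\[
\sum_jd_j^2\le4\ell^2|U|^2,\qquad\text{and so}\qquad\sum_jd_j\le2\ell|U|^{3/2}.
\]
This proves \eqref{shared}.

\medskip\noindent{\bf Step 6: from shared rows to singular values.}
Let $U$ be as in Step 5 and put $\Delta=20\ell\sqrt k$. By \eqref{shared}, every nonempty subset of $U$ has a member that shares at most $\Delta$ rows with the rest of that subset. Repeatedly placing such a member last, we order $U$ so that each column shares at most $\Delta$ rows with earlier columns.

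Let $B_U$ be the submatrix with columns in $U$. Write $B_U=B_1+B_2$, where $B_1$ keeps only the earliest nonzero entry of each row. The columns of $B_1$ have disjoint supports of size at least $k-1-\Delta$. Each column of $B_2$ has at most $\Delta$ nonzero entries, and each row of $B_1$ has at most one. So each column of $B_1^\top B_2$ has $\ell_1$-norm at most $\Delta$. By Fact 1, the entries of $B_1^\top B_2$ are at most $\ell$ in absolute value. Its squared Frobenius norm is therefore at most $\ell\Delta k$. For $v$ supported on $S\cup U$, this gives
\[
\|Bv_U\|^2\ge\big(k-1-\Delta-2\sqrt{\ell\Delta k}\big)\|v_U\|^2 .
\]

On the honest columns $B$ is the incidence matrix of a complete graph, so
\[
\|Bv_S\|^2=k\|v_S\|^2-(\one_S^\top v)^2\ge(k-1)\Big(\|v_S\|^2-\frac{(\one_S^\top v)^2}k\Big).
\]

If a dishonest label at $x$ meets a row used by honest labels, it shares that row with the honest label at $x$. By Fact 1 there are fewer than $\ell$ such rows, and each has two honest entries. Hence $B_S^\top B_U$ has Frobenius norm at most $2\ell\sqrt k$, and
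\[
2|\langle Bv_S,Bv_U\rangle|\le2\ell\sqrt k\,\|v\|^2 .
\]

The three error terms add up to $\Delta+2\sqrt{\ell\Delta k}+2\ell\sqrt k\le31\ell k^{3/4}\le\eta_0(k-1)$. It follows that the matrix
\[
\Omega=\frac{B^\top B}{k-1}-(1-\eta_0)I+\frac1k\one_S\one_S^\top
\]
satisfies $v^\top\Omega v\ge0$ for every $k$-sparse $v$. Its diagonal entries are at most $\eta_0+1/k\le2\eta_0$. Lemma~\ref{lem:maurey} with $m=k$ and $K=\emptyset$ now gives (b). The events assumed in Steps 1 and 3 hold together with probability at least $(8D)^{-\ell}/4=N^{-O(\ell)}$. \qed

\subsection{Proof of Theorem~\ref{thm:upper}}

Let $G=X^\top X/n$. Let $\beta^\circ$ be the least squares estimator on $J_\star$, and put $w=X^\top(y-X\beta^\circ)/n$. The vector $w$ vanishes on $J_\star$, and its other entries are centered Gaussian with variance at most $\sigma^2/n$. For $j\in J_\star$, the error $\beta^\circ_j-\beta_{\star,j}$ is centered Gaussian with variance at most $\sigma^2/(n\nu_m^2)\le t\sigma^2/n$. So with probability at least $1-p^{-c}$,
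\[
\|w\|_\infty\le\mu_0\qquad\text{and}\qquad\min_{j\in J_\star}|\beta_j^\circ|\ge61t\eps^{-2}\mu_0-\sqrt t\,\mu_0\ge2\theta .
\]
We work on this event. Let $d_i$ be the size of the symmetric difference $J_i\triangle J_\star$, so that $d_0=s$. We prove by induction that $d_{i+1}\le d_i/4$, which implies the theorem.

Put $h=\widehat\beta^{(i)}-\beta^\circ$ and $K=J_i\cup J_\star$. The optimality condition in \eqref{alg} gives
\[
h^\top Gh\le w^\top h+\mu\|h_{J_\star\setminus J_i}\|_1-\mu\|h_{K^c}\|_1,
\]
and hence
\begin{equation}\label{basic}
h^\top Gh+(\mu-\mu_0)\|h_{K^c}\|_1\le\mu\|h_{J_i\triangle J_\star}\|_1\le\mu\sqrt{d_i}\,\|h\| .
\end{equation}
In particular, $\|h_{K^c}\|_1^2\le(1+\eps/4)^2d_i\|h\|^2$.

Let $\tau=(1+\eps)s/(m-1)$. The matrix $G-\tau I$ is nonnegative on $m$-sparse vectors, and its diagonal entries are at most $(m-s)/m$. By Lemma~\ref{lem:maurey},
\[
h^\top Gh\ge\Big(\tau-\frac{(1+\eps/4)^2}{m-1}\cdot\frac{(m-s)\,d_i}{m-|K|}\Big)\|h\|^2 .
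\]
The last fraction equals $s$ when $i=0$. When $i\ge1$ we have $d_i\le s/4$ and $m-|K|\ge3(m-s)/4$, so it is at most $s/3$. In either case
\[
h^\top Gh\ge\frac{7\eps}{16}\cdot\frac s{m-1}\|h\|^2\ge\frac\eps{3t}\|h\|^2 .
\]
With \eqref{basic}, this gives $\|h\|\le3t\mu\sqrt{d_i}/\eps=\theta\sqrt{d_i}/2$. Every $j\in J_{i+1}\triangle J_\star$ has $|h_j|\ge\theta$. Therefore $d_{i+1}\le\|h\|^2/\theta^2\le d_i/4$. \qed

\subsection{Proof of Corollary~\ref{cor}}

For part 1, take the test instances of Theorem~\ref{thm:lower} with $t=3$ and $\eps=1/10$, and add standard Gaussian noise to $y$. Rescale the columns to have squared norm $n$. This leaves $\Pi$ unchanged and keeps $\nu_{3s}^2\ge0.3$. The nonzero coefficients become at least $\sqrt{0.3}$. The signal condition quoted from \cite{AL} then holds as soon as $n\ge5600\log p$, which is true for large $s$. So $\Pi(J_\star)\ge1-4/p$ with probability at least $1-2/p$. Rounding $y$ to $O(\log p)$ bits changes each weight by a factor $1+o(1)$. For large $p$, either the mode or an approximate sample therefore equals $J_\star$ with probability at least $1/3$, contradicting Theorem~\ref{thm:lower}.

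For part 2, suppose $\|\widehat\beta-\one_{J_\star}\|^2\le(1-\eps)s$, and let $\widehat J=\{j:\widehat\beta_j\ge\eps/4\}$. Since $\|\widehat\beta\|^2\le4s$, we have $|\widehat J|\le64s/\eps^2$. Each element of $J_\star\setminus\widehat J$ contributes at least $1-\eps/2$ to the squared error, so $|\widehat J\cap J_\star|\ge\eps s/2$. This contradicts Theorem~\ref{thm:lower} with $\eps^2/64$ in place of $\eps$. \qed

\subsection{Proofs of auxiliary results}\label{sec:aux}

\subsubsection{Proof of Lemma~\ref{lem:maurey}}

Put $g=h_{K^c}$ and $r=m-|K|$. If $g=0$, then $h$ is $m$-sparse and there is nothing to prove. Otherwise let $\xi_1,\dots,\xi_r$ be independent, each equal to $\|g\|_1\operatorname{sign}(g_j)\one_{\{j\}}$ with probability $|g_j|/\|g\|_1$. The vector $v=h_K+\frac1r\sum_i\xi_i$ is $m$-sparse and has mean $h$. Hence
\[
0\le\mathbb E\,v^\top\Omega v\le h^\top\Omega h+\frac1r\big(d\|g\|_1^2-g^\top\Omega g\big).
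\]
Applied to the vector $g$ with $K=\emptyset$, this inequality gives $g^\top\Omega g\ge-d\|g\|_1^2/(m-1)$. Substituting this bound in the display proves the lemma. \qed

\subsubsection{Proof of Lemma~\ref{lem:points}}

Say that a point is {\em bad} for a set of polynomials if two of them take the same value there. For a fixed set of $b\le k$ scalar polynomials of degree less than $\ell$, at most $k^3$ elements of $\F$ are bad. The probability that at least $3\ell b$ of the $x_i$ are bad is at most $(k^4/q)^{3\ell b}\le q^{-3\ell b/2}$. There are at most $q^{\ell b}$ such sets, and the $x_i$ fail to be distinct with probability at most $k^2/q$. Summing over $b$, with probability at least $1/2$ the points are distinct and
\begin{equation}\label{bad}
\text{every set of $b\le k$ polynomials has at most $3\ell b$ bad points in $\mathcal X$.}
\end{equation}
Statement \eqref{bad} extends to vectors of polynomials. A random $\F$-linear combination of the coordinates identifies two given distinct vectors with probability at most $1/q$. As $k^2<q$, some combination keeps all $b$ vectors distinct, and every bad point remains bad.

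Now let $U$ be a nonempty set as in the lemma. For $x\in\mathcal X$, let $c_x$ be the number of members whose value at $x$ is also taken by another member. Among them we can form $m_x$ disjoint pairs with equal values, where $c_x/3\le m_x\le|U|/2$. Keep each member of $U$ independently with probability $|U|^{-1/2}$. The point $x$ is bad for the retained set with probability at least
\[
1-(1-1/|U|)^{m_x}\ge\frac{m_x}{2|U|}\ge\frac{c_x}{6|U|}.
\]
By \eqref{bad}, the expected number of bad points is at most $3\ell|U|^{1/2}$. Therefore $\sum_xc_x\le18\ell|U|^{3/2}$. \qed

\end{document}
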